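# Learning to Predict-then-Optimize: Tight Sample Complexity Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

In predict-then-optimize, a decision maker sees $p$ features, predicts a $d$-dimensional cost vector, and minimizes the predicted cost over a feasible region with vertex set $S$. We study how many samples are needed to come within $\varepsilon$ of the decision cost of the best linear predictor. The known upper bound is $O(dp\log|S|/\varepsilon^2)$, while known lower bounds reach only $\Omega(dp/\varepsilon^2)$. For general polytopes, we prove that the worst-case sample complexity is $\Theta(dp\log|S|/\varepsilon^2)$, even for learners that may output any policy. For general convex regions no finite bound exists, already in $\mathbb R^3$, contrary to a published bound. For 0/1 programs, the answer depends on the number $B$ of bits in each feature. With $M=\min\{\log|S|,B\}$, the sample complexity is $dp\,M^{1\pm o(1)}/\varepsilon^2$ under mild conditions on $M$ and $p$. In particular, knapsack can require $d^{2-o(1)}p/\varepsilon^2$ samples. The lower bound uses a local decoding scheme over the reals. In contrast, problems with polynomial-size dynamic programs need only $O(dp\log^2 d/\varepsilon^2)$ samples at any precision.

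## 1 Introduction

Many operational decisions are made by solving an optimization problem whose objective is not yet known. A router picks a path before seeing travel times, and a planner fills a knapsack before seeing the values of the items. The usual remedy is to predict the objective from features and optimize the prediction. The *predict-then-optimize* framework (Elmachtoub & Grigas, 2022) scores a predictor by the true cost of the decisions it induces. This score is the SPO loss.

The basic statistical question is: how much data does it take to match the best linear predictor under this loss? A linear predictor has $dp$ parameters, which suggests $dp/\varepsilon^2$ samples. However, the induced decision is a discontinuous function of these parameters. The known upper bounds (El Balghiti et al., 2023; Hu et al., 2022) therefore carry an extra factor $\log|S|$, which is of order $d$ for typical combinatorial problems. The lower bound of Hu et al. (2022) has no such factor. To our knowledge, it was not known whether the factor is necessary.

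**Our Contributions:** We show that it is necessary, and we identify two conditions under which it can be avoided. Section 3 bounds the sample complexity by counting the regions of predictor space on which all decisions are constant. It gives improved bounds for 0/1 programs with low-precision features and for dynamic programs. Section 4 proves that $dp\log|S|/\varepsilon^2$ is optimal for general polytopes, and that general convex regions are not learnable at all. Section 5 contains our main construction. It shows that even for 0/1 programs, including knapsack, almost the whole factor $\log|S|$ is needed once the features have that many bits. Table 1 lists the bounds.

**Table 1.** Worst-case sample complexity, multiplied by $\varepsilon^2$. The theorems give the parameter ranges. The lower bound in the last column is previously known.

| | Polytopes | 0/1 programs, $M=\min\{\log\lvert S\rvert,B\}$ | Dynamic programs of size $V$ |
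|---|---|---|---|
| Upper bound | $O(dp\log\lvert S\rvert)$ (known) | $O(dp(M+\log dp))$ | $O(dp\log^2V)$ |
| Lower bound | $\Omega(dp\log\lvert S\rvert)$ | $dp\,M^{1-o(1)}$ | $\Omega(dp)$ |

**Related Works:** El Balghiti et al. (2023) proved the first generalization bounds for the SPO loss, using the Natarajan dimension. Hu et al. (2022) removed a logarithm of the sample size. They also proved a lower bound in terms of the Natarajan dimension, which is at most $dp$ and is of that order for the simplex. Daniely & Shalev-Shwartz (2014) showed that, in realizable linear multiclass classification, empirical risk minimization can pay a logarithm of the number of labels that improper learners avoid. Our lower bounds apply to improper learners too. Our convex counterexample is related to the failure of uniform laws of large numbers for subdifferentials (Tian & Royset, 2025).

Counting regions of constant response is an established route to uniform convergence; see Balcan et al. (2021) for algorithm configuration and Personnat et al. (2025) for Stackelberg games. Our count for integer features adapts the argument of Chow (1961); see also Elizalde & Woods (2007). Our count for dynamic programs uses the halving argument of Gusfield (1980), which Gajjar & Radhakrishnan (2019) and later work extend to several parameters. For that count we claim only the consequence for learning.

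Placing feasible points on a parabola is a classical device in parametric optimization (Carstensen, 1983). Our decoding scheme follows the pattern of matching vector codes (Yekhanin, 2008; Efremenko, 2012; Dvir et al., 2011), with vectors on a sphere as in Behrend (1946). We use several inner products at once, one for each binary digit, to make the length nearly linear.

## 2 Model

**Predict-then-Optimize:** The decision maker knows a set $S\subset\mathbb R^d$. Except in Section 4.2, $S$ is finite with $|S|\ge2$, and we think of it as the vertex set of the feasible region. For a cost vector $c$, let $w^*(c)$ minimize $\langle c,w\rangle$ over $w\in S$. Ties are broken by a fixed order on $S$. A matrix $A\in\mathbb R^{d\times p}$ defines the *linear policy* $\pi_A(x)=w^*(Ax)$.

Pairs $(x,c)\in\mathbb R^p\times\mathbb R^d$ are drawn from an unknown distribution. We normalize costs so that $\langle c,w-w'\rangle\le1$ for all $w,w'\in S$.

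**Definition 2.1 (Risk).** The risk of a policy $\pi:\mathbb R^p\to\operatorname{conv}(S)$ is
$$R(\pi)=\mathbb E\big[\langle c,\pi(x)\rangle-\langle c,w^*(c)\rangle\big].$$

**Learning Model:** A learner receives $m$ independent samples and outputs a policy. The learner may be randomized, and the policy need not be linear.

**Definition 2.2 (Sample Complexity).** The sample complexity is the least $m$ for which some learner achieves $R(\pi)\le\inf_AR(\pi_A)+\varepsilon$ with probability at least $7/8$, for every distribution.

We call $S$ a *0/1 program* if $S\subseteq\{0,1\}^d$. The features have *$B$ bits* if they are integers of absolute value at most $2^B$. Rescaling $x$ does not change the class of policies, so this covers fixed-point features.

We say that $S$ has a *dynamic program of size $V$* if it is the set of label sums along the source–sink paths of a directed acyclic graph. The graph has $V$ vertices, no parallel edges, and edge labels in $\mathbb R^d$. Examples include shortest paths in acyclic graphs, Viterbi decoding, and knapsack with small weights.

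Logarithms are to base 2, and $\varepsilon\le1/16$ throughout.

## 3 Decision Regions: Counting and Shattering

Fix feature vectors $x_1,\dots,x_m$. A *decision region* is a maximal set of matrices $A$ on which the tuple $(\pi_A(x_1),\dots,\pi_A(x_m))$ is constant. All predictors in a region have the same losses on these points, so the number of regions controls generalization.

### 3.1 Counting Regions

**Lemma 3.1.** Let $k=dp$ and $m\ge k$. The number of decision regions is at most:

1. $(8em|S|^2/k)^k$, for every $S$;
2. $(2^{B+1}m+1)^k$, for a 0/1 program with $B$-bit features;
3. $(8emV^4/k)^{k\lceil\log V\rceil}$, if $S$ has a dynamic program of size $V$.

The first bound counts cells of a hyperplane arrangement. The second holds because the integer matrix $\sum_i\pi_A(x_i)x_i^\top$ determines the region. The third refines the regions in $\lceil\log V\rceil$ rounds, doubling the path length each time. Appendix A proves the lemma and the following consequence.

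**Theorem 3.1.** With probability $1-\delta$, empirical risk minimization over linear policies has excess risk at most $\varepsilon$ after
$$O\!\left(\frac{dp\cdot\Gamma+\log(1/\delta)}{\varepsilon^2}\right)$$
samples. In the three cases of Lemma 3.1, one may take $\Gamma=\log|S|$, $\Gamma=B+\log(2dp)$ and $\Gamma=\log^2V$, respectively.

The first case is the bound of Hu et al. (2022). For problems with polynomial-size dynamic programs, the third case replaces $\log|S|$, which can be of order $d$, by $\log^2d$.

### 3.2 Shattering a Coordinate

For lower bounds, we make one coordinate of the decision display arbitrary bits.

**Definition 3.1 (Shattering).** Let $j$ be a coordinate with $w_j\in[0,1]$ for all $w\in S$. Feature vectors $x_1,\dots,x_N$ are *shattered* at $j$ if, for every $b\in\{0,1\}^N$, there is a matrix $A$ with the following property. For each $i$, the cost $Ax_i$ has a unique minimizer in $S$, and its $j$th coordinate is $b_i$.

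**Lemma 3.2.** If $N$ feature vectors are shattered, the sample complexity is at least $N/(384\varepsilon^2)$. This holds even if the features are restricted to those vectors and some linear policy is optimal among all policies.

The proof, in Appendix A.3, is Assouad's method.

We will also use a simple *stacking* observation. Suppose that $N$ vectors are shattered using $p_0$ features. With $p\ge p_0$ features, we can put copies of these vectors on $\lfloor p/p_0\rfloor$ disjoint groups of coordinates and concatenate the corresponding matrices. This shatters $\lfloor p/p_0\rfloor N$ vectors.

## 4 General Polytopes

### 4.1 Lower Bound

A single real parameter can store many bits, and a linear program can read them. Take points $(z,z^2)$ with $z$ an integer, and an integer parameter $\theta$. The cost $z^2-2\theta z$ is minimized at $z=\theta$. An extra coordinate with zero predicted cost can then report any bit of $z$. A second parabola lets the features choose which parameter and which bit to read.

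**Theorem 4.1.** For all $d\ge5$, $p\ge2$ and $M\ge2\log d$, there is a set $S\subset\mathbb R^d$ with $\log|S|\le M$ whose sample complexity is $\Omega(dpM/\varepsilon^2)$.

The proof is in Appendix B.1.

**Corollary 4.1.** In this range, the worst-case sample complexity over polytopes with at most $2^M$ vertices is $\Theta(dpM/\varepsilon^2)$.

### 4.2 Convex Regions

Theorem 4.1 allows $M$ to be much larger than $d$. So no bound in terms of the dimensions alone is possible, and in fact one fixed region suffices to show this.

**Theorem 4.2.** There is a compact convex set $S\subset[0,1]^3$ whose sample complexity is infinite for $p=2$. Moreover, for every $m$ there is a distribution for which, on every sample of size $m$, some linear policy has empirical risk $0$ and risk at least $1/2$.

The proof is in Appendix B.2. It uses bounded features and bounded matrices, and it does not depend on tie-breaking.

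El Balghiti et al. (2023) state a distribution-free generalization bound of order $d\sqrt{p\log(m\rho d)/m}$ for every compact convex region of radius $\rho$. It is the last corollary of Section 3 in arXiv:1905.11488. Theorem 4.2 shows that this bound does not hold as stated. Their bound for polytopes is unaffected, and Theorem 4.1 shows that it is essentially optimal.

## 5 0/1 Programs

The construction of Section 4 stores a large integer in one coordinate. A 0/1 program has no such coordinate, and Theorem 3.1 shows that it needs only about $dp/\varepsilon^2$ samples when the features have few bits. One might expect the same for real features. We show that this fails by almost a factor $d$.

### 5.1 Decoding from Many Positions

To read $n$ bits of a parameter $\theta$ with 0/1 variables, we need the costs $\theta,2\theta,4\theta,\dots$ to be available together. Storing them in separate rows of $A$ spends $n$ parameters on $n$ bits, which gains nothing. Instead, we store a codeword that encodes almost $n$ parameters at once. Each parameter can be decoded from almost $n$ positions, always with the same short list of coefficients. The feature vector will supply those coefficients.

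Write $\langle n\rangle=\{0,\dots,n-1\}$.

**Lemma 5.1.** For every integer $\ell\ge2$ there are integers $Q\le n$, a set $\mathcal T\subseteq\langle n\rangle$, and a linear map $\theta\in\mathbb R^{\mathcal T}\mapsto Y\in\mathbb R^{\langle n\rangle}$ with $\|Y\|_\infty\le\|\theta\|_1$, such that the following holds.

For each $t\in\mathcal T$ there are a set $G_t\subseteq\langle n\rangle$, integer shifts $\sigma_{t,\alpha}\ge0$ and coefficients $f_{t,\alpha}\in[-1,1]$, indexed by $Q$ values of $\alpha$. For every $g\in G_t$, all positions $g+\sigma_{t,\alpha}$ lie in $\langle n\rangle$, and
$$\sum_\alpha f_{t,\alpha}\,Y(g+\sigma_{t,\alpha})=\theta_t. \tag{1}$$

Furthermore, $n\ge2^{\ell^3}$, and each of $Q$, $\;n/|\mathcal T|$, $\;n/|G_t|$ and $n/2^{\ell^3}$ is at most $2^{O(\ell^2\log\ell)}$.

*Proof sketch.* The codeword is a sum of cosines whose frequencies are integer points on a sphere. A point $v$ of the sphere is identified by its inner product with $v$. It is therefore identified by its inner products with the $\ell$ vectors that hold the binary digits of $v$. A Fourier sum over the subgroup generated by these vectors isolates the frequency $v$. The full proof is in Appendix C.1.

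### 5.2 Lower Bound

For a sufficiently large absolute constant $C$, let
$$\lambda(M)=2^{C(\log M)^{2/3}\log\log M}=M^{o(1)}.$$

**Theorem 5.1.** Let $M$ be sufficiently large, with $2\log d\le M\le d$, and let $p\ge\lambda(M)$. There is a 0/1 program $S\subseteq\{0,1\}^d$ with $\log|S|\le M$ whose sample complexity, on $M$-bit features, is at least
$$\Omega\!\left(\frac{dpM}{\lambda(M)\,\varepsilon^2}\right).$$

The idea is to store $2^gY(g)$ in the matrix. By (1), a suitable feature vector then gives the cost $2^g\theta_t$ to a group of $Q$ variables, for every $g\in G_t$. These groups represent the binary digits of an integer $z$, and other variables represent $z^2$. The parabola of Section 4 now reads $|G_t|$ bits of each of the $|\mathcal T|$ parameters. This gives $n^{2-o(1)}$ bits from $n^{1+o(1)}$ variables and $n^{o(1)}$ features. The full proof is in Appendix C.2.

**Corollary 5.1.** Consider 0/1 programs in dimension $d$ with at most $2^L$ points, where $L\le d$, and $B$-bit features. Put $M=\min\{L,B\}$. If $M\ge2\log d$ and $\lambda(M)\le p\le2^M$, the worst-case sample complexity is $dp\,M^{1\pm o(1)}/\varepsilon^2$.

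The hard region can be recognized by a circuit of nearly linear size. This transfers the bound to a standard problem (Appendix C.3).

**Theorem 5.2.** For all sufficiently large $d$ and all $p\ge\lambda(d)$, there is a knapsack region $\{w\in\{0,1\}^d:\langle a,w\rangle\le W\}$ with nonnegative integer weights whose sample complexity is $\Omega\big(d^2p/(\lambda(d)\varepsilon^2)\big)$.

**The role of large numbers:** The knapsack instance uses high-precision features and a large capacity. Both are necessary. By Theorem 3.1, the factor multiplying $dp/\varepsilon^2$ for knapsack is
$$O\big(\min\{d,\;B+\log(2dp),\;\log^2(dW)\}\big).$$

## 6 Discussion

The factor $\log|S|$ in the sample complexity of predict-then-optimize is necessary in the worst case. It is needed in full for general polytopes, and up to a subpolynomial factor for 0/1 programs. It can be avoided when a 0/1 program has low-precision features, or when the problem has a small dynamic program.

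### 6.1 Other Normalizations

Hu et al. (2022) normalize by Euclidean norms. Theorems 4.1 and 5.1 survive this change. Rescale the coordinates into $[0,1]$, which does not change the policy class, and append $d$ copies of the shattered coordinate. In the proof of Lemma 3.2, spread the cost evenly over these copies. The losses are unchanged, the dimension doubles, and $\|c\|_2\|w\|_2\le\sqrt2$.

### 6.2 Remaining Gaps

Theorem 5.1 loses the factor $\lambda(M)$ and needs at least $\lambda(M)$ features. We do not determine the sample complexity of 0/1 programs with a constant number of real features. Our lower bounds also concern worst-case regions. For a specific region such as the assignment polytope, with real features, the optimal dependence on $d$ remains open.

## References

- M.-F. Balcan, D. DeBlasio, T. Dick, C. Kingsford, T. Sandholm, E. Vitercik. How much data is sufficient to learn high-performing algorithms? *STOC*, 2021.
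- F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *PNAS*, 1946.
- P. Carstensen. Complexity of some parametric integer and network programming problems. *Mathematical Programming*, 1983.
- C. K. Chow. On the characterization of threshold functions. *Symposium on Switching Circuit Theory and Logical Design*, 1961.
- A. Daniely, S. Shalev-Shwartz. Optimal learners for multiclass problems. *COLT*, 2014.
- Z. Dvir, P. Gopalan, S. Yekhanin. Matching vector codes. *SIAM J. Computing*, 2011.
- K. Efremenko. 3-query locally decodable codes of subexponential length. *SIAM J. Computing*, 2012.
- O. El Balghiti, A. Elmachtoub, P. Grigas, A. Tewari. Generalization bounds in the predict-then-optimize framework. *Mathematics of Operations Research*, 2023.
- S. Elizalde, K. Woods. Bounds on the number of inference functions of a graphical model. *Statistica Sinica*, 2007.
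- A. Elmachtoub, P. Grigas. Smart "predict, then optimize". *Management Science*, 2022.
- K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. *FOCS*, 2019.
- P. Goldberg, M. Jerrum. Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning*, 1995.
- D. Gusfield. *Sensitivity Analysis for Combinatorial Optimization*. PhD thesis, UC Berkeley, 1980.
- Y. Hu, N. Kallus, X. Mao. Fast rates for contextual linear optimization. *Management Science*, 2022.
- Y. Li, P. Long, A. Srinivasan. Improved bounds on the sample complexity of learning. *JCSS*, 2001.
- G. Personnat, T. Lin, S. Hossain, D. Parkes. Learning to play multi-follower Bayesian Stackelberg games. arXiv:2510.01387, 2025.
- A. Schönhage, V. Strassen. Schnelle Multiplikation großer Zahlen. *Computing*, 1971.
- L. Tian, J. Royset. Failure of uniform laws of large numbers for subdifferentials and beyond. Preprint, 2025.
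- S. Yekhanin. Towards 3-query locally decodable codes of subexponential length. *JACM*, 2008.

## A Appendix for Section 3

We use two published facts.

**Fact A.1** (Goldberg & Jerrum, 1995, from Warren's theorem). Any $H\ge k$ linear forms on $\mathbb R^k$ realize at most $(8eH/k)^k$ sign vectors in $\{-,0,+\}^H$.

**Fact A.2** (Li et al., 2001). Let a class of $[0,1]$-valued functions have pseudo-dimension at most $D\ge1$. With $O((D+\log(1/\delta))/\varepsilon^2)$ samples, all empirical means are within $\varepsilon$ of their expectations with probability $1-\delta$.

Here the pseudo-dimension is the largest number of inputs, each with a threshold, on which the class realizes every above/below pattern.

### A.1 Proof of Lemma 3.1

*Part 1.* The decisions are determined by the signs of the $m|S|^2$ linear forms $A\mapsto\langle Ax_i,w-w'\rangle$, where $w,w'\in S$. Apply Fact A.1.

*Part 2.* The matrix $Z(A)=\sum_i\pi_A(x_i)x_i^\top$ has $k$ integer entries in $[-2^Bm,2^Bm]$. It suffices to show that it determines the decisions.

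Suppose $Z(A)=Z(A')$, and write $w_i=\pi_A(x_i)$ and $w_i'=\pi_{A'}(x_i)$. Then
$$\sum_i\langle Ax_i,w_i'-w_i\rangle=\langle A,Z(A')-Z(A)\rangle=0.$$
Every summand is nonnegative, so every summand is zero. Thus $w_i'$ is also optimal for $Ax_i$, and $w_i$ comes no later than $w_i'$ in the tie-breaking order. Exchanging $A$ and $A'$ gives $w_i=w_i'$.

*Part 3.* For graph vertices $u,v$, consider the label sums of $u$–$v$ paths with at most $2^j$ edges, including the empty path when $u=v$. Let $O_j(i,u,v)$ be the set of these sums that minimize the cost $Ax_i$. It is empty if there is no such path.

Let $\mathcal P_j$ partition the matrices $A$ according to the list of all the sets $O_j(i,u,v)$. There is at most one $u$–$v$ path with at most one edge, so $|\mathcal P_0|=1$.

Fix a class of $\mathcal P_j$. Whenever $O_j(i,u,y)$ and $O_j(i,y,v)$ are nonempty, choose one element from each. Within the class, the common cost of the vectors in $O_j(i,u,y)+O_j(i,y,v)$ is then a fixed linear form in $A$. The set $O_{j+1}(i,u,v)$ is the union of these sumsets over the vertices $y$ that minimize this form.

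So, within the class, all the sets $O_{j+1}$ are determined by the signs of at most $mV^4$ differences of linear forms. By Fact A.1,
$$|\mathcal P_{j+1}|\le(8emV^4/k)^k\,|\mathcal P_j|.$$
At $j=\lceil\log V\rceil$, the sets for the source and sink are the full sets of minimizers in $S$. These determine the decisions. ∎

### A.2 Proof of Theorem 3.1

The SPO losses of linear policies take values in $[0,1]$. Suppose they realize all $2^m$ patterns on $m\ge k$ examples with thresholds. Then the features of these examples have at least $2^m$ decision regions.

Each bound of Lemma 3.1 gives an inequality $2^m\le(Hm/k)^{kJ}$. In the three cases, respectively,
$$(H,J)=(8e|S|^2,\,1),\qquad(3k2^B,\,1),\qquad(8eV^4,\,\lceil\log V\rceil).$$
Hence $m/k\le J\log(Hm/k)$, which implies $m=O(kJ\log(HJ))=O(k\Gamma)$.

Apply Fact A.2 with accuracy $\varepsilon/2$. When all empirical risks are within $\varepsilon/2$ of the true risks, an empirical minimizer has excess risk at most $\varepsilon$. ∎

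### A.3 Proof of Lemma 3.2

Put $\gamma=8\varepsilon\le1/2$. For $b\in\{0,1\}^N$, define a distribution $P_b$ as follows. Draw $i$ uniformly, set $x=x_i$, and let $c$ be $\xi$ times the $j$th unit vector. Here $\xi\in\{\pm1\}$ has mean $\gamma(1-2b_i)$. These costs satisfy the normalization.

Let $A$ be the matrix that Definition 3.1 gives for $b$. For any policy $\pi$,
$$R(\pi)-R(\pi_A)=\frac\gamma N\sum_{i=1}^N|\pi(x_i)_j-b_i|\in[0,\gamma]. \tag{2}$$
In particular, $\pi_A$ is optimal among all policies.

Suppose $m\le N/(6\gamma^2)$, and let $b,b'$ differ only at $i$. The Kullback–Leibler divergence between $P_b^m$ and $P_{b'}^m$ is
$$\frac mN\,\gamma\ln\frac{1+\gamma}{1-\gamma}\le\frac{3m\gamma^2}N\le\frac12.$$
By Pinsker's inequality, their total variation distance is at most $1/2$. So any learner's output satisfies
$$\mathbb E_b|\pi(x_i)_j-b_i|+\mathbb E_{b'}|\pi(x_i)_j-b_i'|\ge\tfrac12.$$
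Averaging over $b$ and $i$ shows that, for some $b$, the expectation of (2) is at least $\gamma/4$.

A successful learner would make this expectation at most $\frac78\varepsilon+\frac18\gamma<\gamma/4$. Therefore a successful learner needs $m>N/(6\gamma^2)=N/(384\varepsilon^2)$. ∎

## B Appendix for Section 4

Write $\operatorname{bit}_i(z)$ for the coefficient of $2^i$ in the binary expansion of $z$.

### B.1 Proof of Theorem 4.1

Let $a=d-4$ and $r=\lfloor M/4\rfloor\ge1$. Let $e_0,\dots,e_{a-1}$ be the unit vectors of $\mathbb R^a$. For $s\in\langle a\rangle$, $i\in\langle r\rangle$ and $z\in\langle2^r\rangle$, put $\tau=sr+i$ and define
$$w(s,i,z)=\big(z\,e_s,\;z^2,\;\tau,\;\tau^2,\;\operatorname{bit}_i(z)\big)\in\mathbb R^d.$$
Let $S$ be the set of these points. Then $\log|S|\le\log d+2r\le M$.

We shatter the vectors $(1,\tau_0)$, for $\tau_0\in\langle ar\rangle$, at the last coordinate. Given desired bits $b_{s,i}$, set $\theta_s=\sum_ib_{s,i}2^i$. Choose $A$ so that the predicted cost at $(1,\tau_0)$ is
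$$(-2\theta_0,\dots,-2\theta_{a-1},\;1,\;-2\Lambda\tau_0,\;\Lambda,\;0).$$
This vector is linear in the features. The cost of $w(s,i,z)$ is
$$z^2-2\theta_sz+\Lambda(\tau-\tau_0)^2-\Lambda\tau_0^2.$$
For sufficiently large $\Lambda$, every minimizer has $\tau=\tau_0$, which fixes $s$ and $i$. The unique best value of $z$ is then $\theta_s$. So the last coordinate of the minimizer is $b_{s,i}$.

By stacking, $\lfloor p/2\rfloor\,ar\ge dpM/120$ vectors are shattered. Apply Lemma 3.2. ∎

### B.2 Proof of Theorem 4.2

For $N\ge1$, let $\eta_N=4^{-N}/N$. For $z\in\langle2^N\rangle$ and $i\in\langle N\rangle$, define
$$y_{N,z,i}=2^{-N}+\eta_N(zN+i+1)\in(2^{-N},2^{-N+1}].$$
These numbers are distinct, and their only accumulation point is $0$. Let $S$ be the convex hull of $(0,0,0)$, $(0,0,1)$ and all the points
$$\big(y_{N,z,i},\;y_{N,z,i}^2,\;\operatorname{bit}_i(z)\big).$$
The generating set is compact, so $S$ is compact.

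Fix $N$ and take the feature vectors $x_i=(1,i/N)$, for $i\in\langle N\rangle$. For fixed $z$, the number $y_{N,z,i}$ is a linear function of $x_i$. So some matrix predicts the cost $(-2y_{N,z,i},1,0)$ at $x_i$, for all $i$.

A generating point with first coordinate $y$ then has cost $(y-y_{N,z,i})^2-y_{N,z,i}^2$. Exactly one generating point minimizes this, so it is the unique minimizer over $S$. Its third coordinate is $\operatorname{bit}_i(z)$. Hence $N$ vectors are shattered for every $N$, and Lemma 3.2 gives the first claim.

For the second claim, take $N=2m$. Let $x$ be uniform on these vectors, and let $c=(0,0,1)$ always. The loss equals the third coordinate of the decision. Choose $z$ to have bit $0$ at the sampled indices and bit $1$ at all others. The resulting policy has empirical risk $0$ and risk at least $1/2$. ∎

## C Appendix for Section 5

### C.1 Proof of Lemma 5.1

**Parameters.** Set
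$$h=\ell^2,\qquad K=2^\ell,\qquad q=2hK,\qquad n=(2q)^h,\qquad Q=q^\ell.$$
The map $\operatorname{pos}(e)=\sum_{i=1}^he_i(2q)^{i-1}$ is a bijection from $\langle2q\rangle^h$ to $\langle n\rangle$. If $e,e'\in\langle q\rangle^h$, then $e+e'\in\langle2q\rangle^h$ and $\operatorname{pos}(e+e')=\operatorname{pos}(e)+\operatorname{pos}(e')$.

The nonzero vectors in $\langle K\rangle^h$ have at most $hK^2$ different squared norms. So there is a set $\mathcal U$ consisting of all such vectors of one norm, with $|\mathcal U|\ge K^h/(2hK^2)$. Let $\mathcal T=\operatorname{pos}(\mathcal U)$.

**Encoding.** For $e\in\langle2q\rangle^h$, define
$$Y(\operatorname{pos}(e))=\sum_{v\in\mathcal U}\theta_{\operatorname{pos}(v)}\cos\big(2\pi\langle v,e\rangle/q\big).$$
This map is linear, and $\|Y\|_\infty\le\|\theta\|_1$.

**Decoding.** Fix $t=\operatorname{pos}(v)$ with $v\in\mathcal U$. Write $v=\sum_{i=0}^{\ell-1}2^iu_i$ with $u_i\in\{0,1\}^h$. For $\alpha=(\alpha_0,\dots,\alpha_{\ell-1})\in\langle q\rangle^\ell$, let $j_\alpha\in\langle q\rangle^h$ be $\sum_i\alpha_iu_i$ reduced modulo $q$. Define
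$$\sigma_{t,\alpha}=\operatorname{pos}(j_\alpha),\qquad f_{t,\alpha}=\frac2Q\cos\big(2\pi\langle v,j_\alpha\rangle/q\big),$$
$$G_t=\{\operatorname{pos}(e):e\in\langle q\rangle^h,\ \langle v,e\rangle\equiv0\pmod q\}.$$
The set $G_t$ corresponds to the kernel of a homomorphism $\mathbb Z_q^h\to\mathbb Z_q$, so $|G_t|\ge q^{h-1}$.

Let $g=\operatorname{pos}(e)\in G_t$. Then $g+\sigma_{t,\alpha}=\operatorname{pos}(e+j_\alpha)\in\langle n\rangle$. By the product formula for cosines, the coefficient of $\theta_{\operatorname{pos}(v')}$ on the left side of (1) is
$$\sum_{\pm}\frac1Q\sum_\alpha\cos\!\Big(\frac{2\pi}q\Big(\langle v',e\rangle+\sum_i\alpha_i\langle v'\pm v,u_i\rangle\Big)\Big).$$
For each sign, the average over $\alpha$ equals $\cos(2\pi\langle v',e\rangle/q)$ if $\langle v'\pm v,u_i\rangle\equiv0\pmod q$ for all $i$. Otherwise the average is zero.

We have $|\langle v'\pm v,u_i\rangle|\le2h(K-1)<q$, so these congruences force equality. Multiplying by $2^i$ and summing over $i$ gives $\langle v'\pm v,v\rangle=0$.

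- With the plus sign this is impossible, because both vectors are nonnegative and $v\ne0$.
- With the minus sign it gives $\langle v',v\rangle=\|v\|^2=\|v'\|^2$, so $v'=v$.

For $v'=v$ and the minus sign, the congruences do hold, and $\cos(2\pi\langle v,e\rangle/q)=1$. This proves (1).

**Sizes.** We have $Q\le n$ and
$$n=(4h)^h\,2^{\ell^3},\qquad Q=(2h)^\ell2^{\ell^2},\qquad\frac n{|\mathcal T|}\le2hK^2(4h)^h,\qquad\frac n{|G_t|}\le2^hq.$$
Since $h=\ell^2$, all the stated estimates follow. ∎

### C.2 Proof of Theorem 5.1

Apply Lemma 5.1 with the largest $\ell$ such that $(Q+5)n\le M$. Comparing with $\ell+1$ gives $M/n\le2^{O(\ell^2\log\ell)}$. Also $\ell\le(\log M)^{1/3}$. Let
$$a=\left\lfloor\frac d{(Q+5)n}\right\rfloor\ge1.$$

**The feasible set.** We use five groups of coordinates:

- *code* coordinates $(s,\alpha,y)$, with $s\in\langle a\rangle$ and $y\in\langle n\rangle$;
- *square* coordinates $i\in\langle2n\rangle$;
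- *first selector* coordinates $\tau\in\langle an\rangle$;
- *second selector* coordinates $\mu\in\langle n\rangle$;
- one *output* coordinate.

Their number is $aQn+an+3n+1\le d$. Any remaining coordinates are fixed at zero.

For $b\in\{0,1\}^{G_t}$, put $z(b)=\sum_{y\in G_t}b_y2^y<2^n$. For $s\in\langle a\rangle$, $t\in\mathcal T$, $g\in G_t$ and $b\in\{0,1\}^{G_t}$, define the point $w(s,t,g,b)$ as follows.

- The code coordinate $(s,\alpha,y+\sigma_{t,\alpha})$ equals $b_y$, for every $\alpha$ and every $y\in G_t$. All other code coordinates are zero.
- The square coordinates hold the binary expansion of $z(b)^2$.
- The first selector has a single one, at $sn+t$. The second selector has a single one, at $g$.
- The output coordinate equals $b_g$.

Let $S$ be the set of these points. Then $\log|S|\le\log(an^22^n)\le\log d+3n\le M$.

**The features.** For each triple $(s,t,g)$ with $g\in G_t$, take the vector
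$$x(s,t,g)=\big(1,\;sn+t,\;g,\;(x_\alpha)_\alpha\big)\in\mathbb R^{Q+3},\qquad x_\alpha=2^{-\sigma_{t,\alpha}}f_{t,\alpha}.$$
We show that these vectors are shattered at the output coordinate.

**The predictor.** The desired outputs form strings $b^{s,t}\in\{0,1\}^{G_t}$, one for each pair $(s,t)$. Put $\theta^s_t=z(b^{s,t})$, and let $Y^s$ be the encoding of $(\theta^s_t)_{t\in\mathcal T}$. At the feature vector $x(s,t,g)$, predict the following costs.

| Coordinate | Predicted cost |
|---|---|
| code $(s',\alpha,y)$ | $-2^{y+1}\,Y^{s'}(y)\,x_\alpha$ |
| square $i$ | $2^i$ |
| first selector $\tau$ | $\Lambda\big(\tau^2-2\tau(sn+t)\big)$ |
| second selector $\mu$ | $\Lambda(\mu^2-2\mu g)$ |
| output, unused | $0$ |

Each entry is linear in the feature vector, with coefficients that do not depend on $(s,t,g)$. So the table defines a single matrix $A$.

Up to an additive constant, the selectors of $w(s',t',g',b)$ contribute
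$$\Lambda(s'n+t'-sn-t)^2+\Lambda(g'-g)^2.$$
For sufficiently large $\Lambda$, every minimizer therefore has $(s',t',g')=(s,t,g)$.

For such a point, (1) shows that the code coordinates contribute
$$-2\sum_{y\in G_t}b_y2^y\sum_\alpha f_{t,\alpha}Y^s(y+\sigma_{t,\alpha})=-2\theta_t^s\,z(b).$$
The square coordinates contribute $z(b)^2$. So, up to a constant, the total cost is $(z(b)-\theta^s_t)^2$. It is minimized at $b=b^{s,t}$, and every other $b$ costs at least $1$ more. The output coordinate of the minimizer is $b^{s,t}_g$, as required.

**Precision.** Round each $x_\alpha$ to the nearest multiple of $2^{-5n}$. We have $\|Y^s\|_\infty\le n2^n$, and each point of $S$ has at most $Qn\le n^2$ nonzero code coordinates. Rounding therefore changes the cost of any point by at most
$$n^2\cdot2^n\cdot n2^n\cdot2^{-5n-1}<\tfrac12.$$
If $\Lambda$ is chosen after rounding, the unique minimizers stay the same.

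Now multiply the rounded features by $2^{5n}$, and divide the corresponding columns of $A$ by $2^{5n}$. All features become integers of absolute value at most $\max\{2^{5n},d\}\le2^M$.

**Counting.** For sufficiently large $C$, we have $p\ge\lambda(M)\ge Q+3$. By stacking, the number of shattered vectors is at least
$$\left\lfloor\frac p{Q+3}\right\rfloor a\sum_{t\in\mathcal T}|G_t|\;\ge\;\frac{dp}{4(Q+5)^2n}\sum_{t\in\mathcal T}|G_t|\;\ge\;\frac{dp\,n}{2^{O(\ell^2\log\ell)}}\;\ge\;\frac{dpM}{\lambda(M)}.$$
Apply Lemma 3.2. ∎

### C.3 Proof of Theorem 5.2

Let $S_0$ be the set from Appendix C.2 with $a=1$ and no unused coordinates. We specify $\ell$ at the end.

**A small circuit.** Membership in $S_0$ is decided by the following checks.

1. Each selector has exactly one nonzero entry. Compute the positions $t$ and $g$.
2. We have $t\in\mathcal T$ and $g\in G_t$. The code row $\alpha=0$, whose shift is zero, is supported on $G_t$. Call this row $b$.
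3. Every code row $\alpha$ is the shift of $b$ by $\sigma_{t,\alpha}$.
4. The square coordinates represent $z(b)^2$, and the output coordinate equals $b_g$.

By the formulas in Appendix C.1, each test of membership in $\mathcal T$ or $G_t$ takes $(\log n)^{O(1)}$ gates. So does the computation of each $\sigma_{t,\alpha}$. Shifting $n$ bits takes $O(n\log n)$ gates. Squaring an $n$-bit integer takes $n(\log n)^{O(1)}$ gates (Schönhage & Strassen, 1971). Hence $S_0$ is recognized by a circuit of $Qn(\log n)^{O(1)}$ NAND gates.

**One equation.** For a gate with inputs $u,v$ and output $o$, add a binary variable $o'$ and impose
$$u+v+2o+o'=3.$$
This equation forces $o=\operatorname{NAND}(u,v)$ and determines $o'$. Add one more equation setting the output of the circuit to $1$.

Every left side lies in $\{0,\dots,5\}$. Multiply the equations by distinct powers of $6$ and add them. By uniqueness of base-6 expansions, the result is an equivalent single equation $\langle a,w\rangle=W$, where $a$ now denotes a vector of nonnegative integer weights. Its binary solutions correspond bijectively to $S_0$.

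**The knapsack.** Let $S=\{w\text{ binary}:\langle a,w\rangle\le W\}$. Use the predictors from Appendix C.2, with zero cost on the new variables. Then add the cost vector $-\Lambda'a$ through the constant feature. For sufficiently large $\Lambda'$, every minimizer satisfies $\langle a,w\rangle=W$. It is therefore the unique extension of the old minimizer, and the same feature vectors are shattered.

Take the largest $\ell$ for which this knapsack has at most $d$ items, and pad it with items too heavy to fit. Then $d/n\le2^{O(\ell^2\log\ell)}$ and $\ell\le(\log d)^{1/3}$. Stacking shatters at least
$$\left\lfloor\frac p{Q+3}\right\rfloor\sum_{t\in\mathcal T}|G_t|\ge\frac{d^2p}{\lambda(d)}$$
vectors. Apply Lemma 3.2. ∎
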